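# Deferred Acceptance in Equilibrium: How Far Down the Lattice Do Privately Informed Agents Go?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniformly random market with $n$ boys and $n$ girls who report truthfully, the boy-proposal deferred-acceptance algorithm gives the boys partners of average rank $\log n$ and the girls partners of average rank $n/\log n$. We determine what happens when the girls are strategic and each knows only her own preferences. We describe asymptotically every Bayes–Nash equilibrium, symmetric or not, in which the boys are truthful and the girls' strategies ignore the boys' names.

The advantage of proposing is reversed. If all girls minimize expected rank, each lists only her top $(\frac94+o(1))\log^2 n$ boys. With high probability everyone is matched, the matching is stable for the true preferences, and the girls' average rank is $(\frac94+o(1))\log n$. Each girl obtains her best stable partner with probability tending to $\frac49$. We solve the game for every number of strategic girls and for a range of attitudes to risk. In contrast, with one extra girl every equilibrium list has linear length, and the girls' average rank is $\Omega(n/\log n)$.

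## 1 Introduction

We consider a market of $n$ boys and $n$ girls whose preference rankings are independent and uniformly random. The boy-proposal deferred-acceptance algorithm [6] selects the top of the lattice of stable matchings, which is best for the boys and worst for the girls. Pittel [17] showed that the average partner ranks there are about $\log n$ for the boys and $n/\log n$ for the girls. At the bottom of the lattice these values are exchanged.

This prediction assumes truthful reports. Truthfulness is a dominant strategy for the boys [5], but the girls can force the girl-optimal matching by rejecting everyone below their best stable partners [7]. Kupfer [13, 14] showed that one girl who does so already moves the outcome close to the bottom of the lattice. Ndiaye, Norin and Vetta [16] proved that the smallest coalition able to reach the bottom has expected size $(\frac12+o(1))\log n$.

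In all of these results a girl knows who her best stable partner is. The authors of [16] close by questioning this assumption, and suggest that an estimate of his rank could replace it. But a girl who relies on an estimate may end up single, and she would prefer that some other girl take the risk. What do self-interested girls do when each sees only her own ranking, and which matching results?

With complete information and truthful boys, every equilibrium outcome is stable [20]. With private information this can fail [21]. Roth and Rothblum [22] proved that a girl with symmetric beliefs need only consider truncating her list. Several papers give conditions under which truthfulness is an approximate equilibrium of a large market [1, 9, 12, 15]. Closest to our question is the work of Coles and Shorrer [3]. They study the truncation game, and prove that a girl facing *truthful* opponents in the uniform market should discard all but a vanishing fraction of her list. To our knowledge, neither the equilibrium lists nor the equilibrium ranks have been determined, even in order of magnitude.

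We determine both, for every equilibrium in anonymous strategies. Suppose that $k$ girls minimize their expected rank, counting being single as rank $n+1$, and that the other girls are truthful. The asymptotic values are as follows.

| Strategic girls | Length of their lists | Girls' average rank | Boys' average rank |
|---|---|---|---|
| none [17] | – | $n/\log n$ | $\log n$ |
| fixed $k\ge1$ | $\log^2 n$ | of order $\log^2 n$ | of order $n/\log^2 n$ |
| $n^\gamma$, $0<\gamma<1$ | $(1+\frac\gamma2)^2\log^2 n$ | $\frac{(1+\gamma/2)^2}{\gamma}\log n$ | $\frac{\gamma}{(1+\gamma/2)^2}\frac{n}{\log n}$ |
| all | $\frac94\log^2 n$ | $\frac94\log n$ | $\frac49\frac{n}{\log n}$ |

In each case the outcome is, with high probability, a perfect matching that is stable for the true preferences. So the question of [16] has a three-part answer under private information. One strategic girl reverses the advantage of proposing. Polynomially many are necessary and sufficient to come within a constant factor of the girl-optimal ranks. No number of them reaches the girl-optimal matching.

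The scale $\log^2 n$ is familiar from markets without strategic agents. It is the order of the proposers' largest rank [18], and the list length at which stable matchings become perfect [10, 19]. Our result shows that incentives drive the lists to this scale. They also hide most of the lattice. A girl has about $\log n$ stable partners under the true preferences [18]. When all girls are strategic, the number she has under the submitted lists converges in distribution to $1+\mathrm{Poisson}(\log\frac94)$.

Our second result concerns competition. Ashlagi, Kanoria and Leshno [1] showed that, under truthful reporting, one extra girl makes every stable matching bad for the girls. We prove that equilibrium play does not rescue them.

### 1.1 Overview

Section 2 collects the facts we need about stable matchings. Section 3 defines the game and expresses a girl's incentives through two probabilities of being single. Section 4 gives a small example. Section 5 states the two main theorems and develops our probabilistic tool. The theorems are proved in Sections 6 and 7.

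## 2 The Stable Matching Problem

Every boy ranks all the girls and prefers any of them to being single. Every girl submits an ordered *list* of some of the boys, and can be matched only to a listed boy. A matching is *stable* if there is no girl and listed boy, not matched together, each of whom is single or prefers the other to their partner.

### 2.1 The Deferred-Acceptance Algorithm

In the boy-proposal algorithm, a free boy proposes to the best girl he has not yet tried. She holds the best listed boy who has proposed so far and rejects the others. The girl-proposal algorithm is analogous. We use two classical facts; see [6, 8].

**(F1)** The set of proposals made does not depend on the order in which proposals and rejections are processed. The output is the stable matching that is best for every proposer and worst for every receiver.

**(F2)** The same agents are single in every stable matching.

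### 2.2 Truncation

Fix a girl $g$ with true ranking $m_1,\dots,m_n$, and fix all other reports. She *uses the cutoff $d$* if she submits $m_1,\dots,m_d$. Let $R_d$ be the rank of the partner that the boy-proposal algorithm then gives her, with $R_d=\infty$ if she is single. Let $B$ be the set of boys who propose to her when she submits the empty list. This experiment has been used before; see [2, 9, 11].

**Lemma 2.1.** *(a) $R_d=\infty$ if and only if none of $m_1,\dots,m_d$ lies in $B$.*

*(b) Call $j$ stable if $m_j$ is the partner of $g$ in some stable matching when she lists everyone. Then $R_d$ is the largest stable $j\le d$, or $\infty$ if there is none. In particular, for $d<d'$ we have $R_d=R_{d'}$ unless $d<R_{d'}\le d'$.*

*Proof.* The run with cutoff $d$ agrees with the run with the empty list until a listed boy proposes to $g$. From then on she is matched. This proves (a).

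A matching that pairs $g$ with $m_j$, where $j\le d$, has the same blocking pairs under the cutoff $d$ as under her full list. So (b) follows from (F1) and (F2). ∎

## 3 Incentives under Private Information

### 3.1 The Game

All true rankings are independent and uniform. There are $n$ boys and, until Section 7, $n$ girls. The boy-proposal algorithm is run on the submitted reports.

The boys play their dominant strategy and report truthfully. A fixed set of $k$ girls is *strategic*, and the other girls submit their full true rankings. A strategic girl sees only her own ranking and may submit any list. She pays $c(r)$ for a partner of true rank $r$ and $K=c(\infty)$ for being single, where
$$0<c(1)<\dots<c(n)<K.$$
The basic example is the *rank cost*: $c(r)=r$ and $K=n+1$.

A strategy is *anonymous* if it ignores the boys' names. That is, the girl draws a sequence of distinct ranks from some distribution and lists the boys who have those ranks, in that order. She may therefore skip boys, reorder them and randomize, and different girls may behave differently. An *equilibrium* is a profile of anonymous strategies from which no strategic girl can lower her expected cost by any deviation, anonymous or not.

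The next lemma is a strict form of the theorem of Roth and Rothblum [22]; see also [3].

**Lemma 3.1.** *Suppose there are at least $n$ girls. An equilibrium exists. In every equilibrium, each strategic girl $h$ uses a possibly random cutoff $L_h\ge1$.*

*Proof.* Suppose the other girls play anonymously. Then the environment of $g$ is invariant under permutations of the boys. So if she submits a list of length $L$, the probability $w_i$ that she obtains its $i$th entry depends only on $L$ and $i$.

Let $b$ and $b'$ be entries $i$ and $i+1$. If she obtains $b'$, then $b$ never proposed to her, so she also obtains $b'$ when these two entries are swapped. Thus $w_i\ge w_{i+1}$, and the cutoff $L$ is optimal among lists of length $L$. A mixed Nash equilibrium of the finite game of choosing cutoffs is therefore an equilibrium.

Now take any equilibrium. Listing only $m_1$ is strictly better than listing nobody, since $m_1$ may rank $g$ first. So all lists are nonempty. Hence the following event has positive probability:

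- both $b$ and $b'$ rank $g$ first;
- each boy except $b'$ has his own girl, different from $g$, who lists him first and whom he ranks first (second, in the case of $b$).

On this event the swapped list yields $b'$ and the original list does not. So $w_i>w_{i+1}$. An event on which all pairs but that of $g$ are mutual first choices similarly gives $w_L>0$. Therefore the cutoff $L$ is the *unique* optimal list of length $L$. ∎

For a truthful girl we put $L_h=n$.

### 3.2 The Risk and the Reward of Truncation

Fix $g$, and let the other girls use independent random cutoffs. Write $f(d)=\mathbb E\,c(R_d)$, and define two decreasing functions.

- $p(d)=\mathbb P(R_d=\infty)$ is the probability that $g$ is single in the *full market*.
- $q(d)$ is the probability that $g$ is single in the *short market*. There one fixed boy $b_n$ is absent, and $g$ lists $d$ uniformly random boys among the others. The other girls keep their lists, on which $b_n$ is now a useless entry.

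The first measures the risk of truncating. The second turns out to measure the reward.

**Lemma 3.2.** *For $1\le d\le n-2$ and $d<d'\le n$,*
$$f(d)-f(d')\ \ge\ K\big(p(d)-p(d')\big)-d'\,c(d')\,q(d),\tag{1}$$
$$f(d)-f(d')\ \le\ Kp(d)-\frac{c(d+1)-c(d)}{d+1}\Big[\Big(1-\frac{d+1}n\Big)q(d+1)-p(d+1)\Big].\tag{2}$$

*Proof.* Let $a(j)=\mathbb P(R_j=j)$, which is the probability that $j$ is stable. We bound it from both sides.

Suppose $R_j=j$. Delete $m_j$ from the market and from the output matching. What remains is a stable matching in which $g$ lists $m_1,\dots,m_{j-1}$ and is single. By (F2) and the symmetry among the boys, $a(j)\le q(j-1)$.

For a lower bound, let $b_n$ enter only after all other proposals have been made. With probability $(1-j/n)q(j)$, the boys $m_1,\dots,m_j$ do not include $b_n$, and none of them proposes to $g$ before he enters. After he enters, only one boy is free at a time. So if also $R_j<\infty$, the first listed boy to propose to $g$ ends the run and is her partner. These events, and the identity of that boy, depend on $\{m_1,\dots,m_j\}$ only as a set. His rank is therefore uniform on $\{1,\dots,j\}$, and for $j<n$,
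$$a(j)\ge\big[(1-j/n)q(j)-p(j)\big]/j .$$

By Lemma 2.1, the cutoffs $d$ and $d'$ give different outcomes only on the event $E=\{d<R_{d'}\le d'\}$, and
$$a(d+1)\le\mathbb P(E)\le\sum_{j=d+1}^{d'}a(j)\le d'q(d).$$
On $E$, the difference $c(R_d)-c(R_{d'})$ lies between $K\mathbf 1_{R_d=\infty}-c(d')$ and $K\mathbf 1_{R_d=\infty}-(c(d+1)-c(d))$. Finally, $\mathbb P(E,\,R_d=\infty)=p(d)-p(d')$. Taking expectations gives (1) and (2). ∎

## 4 An Illustrative Example

Consider the following instance.

| Boy | Ranking | Girl | Ranking |
|---|---|---|---|
| $b_1$ | $g_1,g_2,g_3$ | $g_1$ | $b_2,b_3,b_1$ |
| $b_2$ | $g_2,g_3,g_1$ | $g_2$ | $b_3,b_1,b_2$ |
| $b_3$ | $g_3,g_1,g_2$ | $g_3$ | $b_1,b_2,b_3$ |

Its lattice is a chain of three matchings, in which all girls have their third, second and first choices respectively. If the others are truthful, $g_1$ obtains $R_3=3$, $R_2=2$ and $R_1=1$. The other two girls share her gains.

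Now change the ranking of $g_3$ to $b_2,b_1,b_3$. Then $b_2$ never reaches $g_1$, so $R_1=\infty$, while still $R_2=2$ and $R_3=3$. Girl $g_1$ cannot tell the two instances apart. Suppose she has the rank cost and gives the second instance probability $y$. The cutoff $1$ then costs her $1+3y$, and she prefers it to the cutoff $2$ exactly when $y<\frac13$. In equilibrium, such probabilities are themselves determined by the other girls' cutoffs.

## 5 Equilibria in the Random Matching Model

Write $\Lambda=\log n$ for the natural logarithm. The costs may depend on $n$. We say they have *risk exponent* $\kappa>0$ if $K=n^{\kappa+o(1)}$ and, uniformly for $r\le\Lambda^3$,
$$c(r)=n^{o(1)}\qquad\text{and}\qquad c(r+1)-c(r)=n^{o(1)}.$$
The rank cost has exponent $1$. The cost $c(r)=r^\kappa$ with $K=(n+1)^\kappa$ has exponent $\kappa$. Define
$$I(C)=\min_{\sigma>0}\Big\{(\sigma-1)^++\frac C\sigma\Big\}=\begin{cases}C,&0<C\le1,\\ 2\sqrt C-1,&C\ge1.\end{cases}$$

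**Theorem 5.1.** *Let the costs have risk exponent $\kappa>0$. Let $k\ge1$ girls be strategic, where $\log k/\log n\to\gamma\in[0,1]$. Define $C_*$ by*
$$I(C_*)=\kappa+\gamma .$$
*Every sequence of equilibria has the following properties.*

*(i) Every cutoff that a strategic girl uses with positive probability is $(C_*+o(1))\log^2n$, uniformly.*

*(ii) With probability at least $1-n^{-\kappa+o(1)}$, the output is perfect and is stable for the true preferences.*

*(iii) Let $r_G$ and $r_B$ be the average true partner ranks of the girls and of the boys. Then $r_Gr_B/n\to1$ in probability. If $k\to\infty$, then with high probability*
$$r_G=(C_*+o(1))\frac{\log^2n}{\log k}.$$
*If $k$ is fixed, then $C_*\log^2n/r_G$ converges in distribution to the maximum of $k$ independent standard exponential variables.*

*(iv) Each girl obtains her best true stable partner with probability $\gamma/C_*+o(1)$. If $\gamma>0$, the number of her stable partners under the submitted lists converges in distribution to $1+\mathrm{Poisson}(\log(C_*/\gamma))$.*

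For the rank cost, $C_*=(1+\gamma/2)^2$. This gives the table in the introduction.

**Theorem 5.2.** *Let there be $n$ boys and $n+\Delta$ girls, where $1\le\Delta\le n$. Let any number of the girls be strategic, with the rank cost. In every equilibrium, every cutoff used is at least $n\max\{\frac13,\,1-\Delta^{-1/2}\}$. With high probability, the average rank of the matched girls is $\Omega(n/\log n)$.*

### 5.1 Overview of the Proofs

By Lemma 3.2, a girl shortens her list until $Kp(d)$ and $q(d)$ agree up to a factor $n^{o(1)}$. The short market leaves about one girl single. If all $k$ strategic girls use the same cutoff $d=C\Lambda^2$, we therefore expect $q(d)\approx1/k$.

To estimate $p(d)$, let the girls propose. For $\sigma>1$, this run lasts $\sigma n\Lambda$ steps only if some boy has not yet received a proposal, which has probability about $n^{1-\sigma}$. By that time a proposal survives with probability about $1/(\sigma\Lambda)$. So all $d$ proposals of $g$ fail with probability about $n^{-C/\sigma}$. Optimizing over $\sigma$ gives $p(d)\approx n^{-I(C)}$, and hence the equation $I(C)=\kappa+\gamma$.

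To treat every equilibrium, we must estimate these polynomially small probabilities against *arbitrary* cutoffs of the other girls. We will see that those cutoffs matter only through the function
$$\Psi(\sigma)=\sum_h\mathbb E\exp\Big(-\frac{L_h}{\sigma\Lambda}\Big),$$
where the sum is over all $n$ girls. As $\Psi$ is the same for everyone, all best responses are asymptotically equal. Theorem 5.2 has a separate proof, by an exchange argument.

### 5.2 A Technical Tool: Tickets

Here and in Section 6.1, the $L_h\ge1$ are arbitrary independent cutoffs. One girl $g$ replaces hers by a fixed cutoff $d$ with $1\le d=O(\Lambda^2)$. An event is *overwhelmingly likely* if it fails with probability $n^{-\omega(1)}$.

By (F2), we may decide whether $g$ is single by running the girl-proposal algorithm. Let each boy rank the girls by independent uniform *scores* in $[0,1]$, lower being better. Sample the list of $g$, and the scores that those boys give her, in advance.

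The other girls use deferred decisions, as in [11, 23]. They share an infinite sequence of independent *tickets*, each showing a uniform boy and a uniform score. A free girl $h\ne g$ who has tried fewer than $L_h$ boys takes the next ticket.

- If she has already tried its boy, the ticket is *redundant* and is discarded.
- Otherwise she proposes to him, and the ticket gives his score for her.

In the short market, proposals to $b_n$ are rejected. The girl of least index who can move does so first. Let $T$ be the total number of tickets taken.

Fix $\sigma>0$, and put $s=\sigma\Lambda$ and $t=\lfloor sn\rfloor$. Let $\mathcal T$ be the *unordered* set of the first $t$ tickets. For a boy $b$ who is present, let $x_b$ be the least score on his tickets in $\mathcal T$, and call the ticket attaining it *winning*. If he has no ticket in $\mathcal T$, put $x_b=1$. Let $u$ count the boys who are absent or have no ticket in $\mathcal T$. Thus $n-u$ tickets are winning.

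Say that $g$ *loses* if every boy $b$ on her list gives her a score above $x_b$. Observe that
$$\text{if $g$ ends single and $T\le t$, then $g$ loses.}\tag{3}$$

Call $\mathcal T$ *typical* if it has the following properties.

- **I.** $\big|\sum_bx_b-n/s\big|\le n/\Lambda^2$.
- **II.** No boy has more than $\Lambda^2$ tickets in $\mathcal T$.
- **III.** $u\le2n^{1-\sigma}+\Lambda^2$, and if $\sigma<1$ then $u\ge\frac12n^{1-\sigma}$.

**Lemma 5.3.** *It is overwhelmingly likely that $\mathcal T$ is typical. Given any ticket sequence for which $\mathcal T$ is typical, $g$ loses with probability $\exp(-(1+o(1))d/s)$.*

*Proof.* We have $\mathbb Ex_b=\int_0^1(1-y/n)^t\,dy=1/s+o(\Lambda^{-2})$. Changing one ticket changes $\sum_b x_b$ by at most $2$. So the bounded differences inequality gives I. Chernoff bounds give II and III; they apply to $u$ because the indicators of empty bins are negatively associated [4].

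Reveal the entries of the list of $g$, with their scores, one at a time. Whatever the earlier entries, the next score is below the corresponding $x_b$ with probability between $(\sum_b x_b-d)/n$ and $\sum_b x_b/(n-1-d)$. Both are $(1+o(1))/s$. ∎

Put $\ell=\lceil\Lambda^{10}\rceil$, and call the first $t-\ell$ tickets *early*. A ticket that has been taken is *safe* if it is winning, is not redundant, and shows a boy who is not on the list of $g$. A girl who takes a safe ticket keeps that boy for as long as at most $t$ tickets have been taken.

**Lemma 5.4.** *Condition on a typical $\mathcal T$ and on the list and scores of $g$.*

*(a) It is overwhelmingly likely that no girl takes more than $\Lambda^4$ early tickets.*

*(b) The expected number of girls $h\neq g$ who take at least $L_h$ early tickets, none of them safe, is at most $n^{o(1)}\Psi(\sigma)+o(1)$.*

*(c) Suppose $\Psi(\sigma)\ge n^\eta$ for a fixed $\eta>0$. Then it is overwhelmingly likely that at least $n^{-o(1)}\Psi(\sigma)$ girls $h\neq g$ have no winning ticket among their first $L_h$ early tickets.*

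*Proof.* The order of the tickets in $\mathcal T$ is uniformly random. Let $\theta_i$ be the proportion of winning tickets in positions $i,\dots,t$. It is determined by the first $i-1$ tickets, and it is the conditional probability that ticket $i$ is winning. Also $\theta_1=(n-u)/t=(1+o(1))/s$.

Call an early position $i$ *regular* if $|\theta_i-\theta_1|\le\Lambda^{-2}$. By Hoeffding's inequality for sampling without replacement, an early position is irregular with probability at most $2\exp(-2\ell\Lambda^{-4})$. So it is overwhelmingly likely that all early positions are regular.

Suppose that $i$ is regular and that the girl about to take ticket $i$ has taken at most $\Lambda^4$ tickets. Her ticket is safe with conditional probability at least $\theta_i-(\Lambda^4+d)/\ell=(1-o(1))/s$. This holds also given all the cutoffs. So for $j\le\Lambda^4$, the probability that $h$ takes at least $j$ early tickets and the first $j$ are all unsafe is at most
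$$\exp(-(1-o(1))j/s)+n^{-\omega(1)}.$$
Taking $j=\lfloor\Lambda^4\rfloor$ proves (a). For $j=\min\{L_h,\lceil2s\Lambda\rceil\}$ the bound is at most $n^{o(1)}(e^{-L_h/s}+n^{-2})$. Summing over $h$ proves (b).

For (c), generate the order of $\mathcal T$ from independent uniform variables $\xi_{h,j}\in[0,1]$. Suppose the $j$th ticket taken by $h$ is in position $i$. Let it be a uniform remaining winning ticket if $\xi_{h,j}\le\theta_i$, and a uniform remaining non-winning ticket otherwise.

Call $h$ *unlucky* if $\xi_{h,j}>\theta_1+\Lambda^{-2}$ for all $j\le L_h$. These events are independent for different girls. The expected number of unlucky girls is at least
$$n^{-o(1)}\sum_{h\ne g}\mathbb E\big[e^{-L_h/s};\,L_h\le2s\Lambda\big]\ \ge\ n^{-o(1)}(\Psi(\sigma)-2).$$
By a Chernoff bound, it is overwhelmingly likely that at least half this many are unlucky. If all early positions are regular, every unlucky girl is counted in (c). ∎

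Let $\rho$ be the number of redundant early tickets. Without any conditioning, a ticket taken by a girl who has tried at most $\Lambda^4$ boys is redundant with probability at most $\Lambda^4/n$. By (a) and a Chernoff bound,
$$\text{it is overwhelmingly likely that }\rho\le\Lambda^6.\tag{4}$$

## 6 Balanced Markets

### 6.1 The Probability of Remaining Single

Our first bound holds whatever cutoffs the other girls use.

**Lemma 6.1.** *If $d/\Lambda^2\to C>0$, then $p(d)\le n^{-I(C)+o(1)}$.*

*Proof.* If $g$ is single in the full market, then so is some boy. He appears on none of the first $T$ tickets.

Fix $\varepsilon>0$ and put $t_i=\lfloor i\varepsilon n\Lambda\rfloor$. The probability that some boy is missing from the first $t_i$ tickets is at most $n^{-(i\varepsilon-1)^++o(1)}$. Apply (3) and Lemma 5.3 with $\sigma=i\varepsilon$. For each fixed $i\ge1$ we get
$$\mathbb P(g\text{ single},\ t_{i-1}\le T\le t_i)\le n^{-((i-1)\varepsilon-1)^+-C/(i\varepsilon)+o(1)}\le n^{-I(C)+\varepsilon+o(1)}.$$
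For a fixed $i$ with $i\varepsilon>1+I(C)$, we also have $\mathbb P(g\text{ single},\,T>t_i)\le n^{-I(C)+o(1)}$. Add these finitely many bounds and let $\varepsilon\to0$. ∎

The next two lemmas compare $\Psi(\sigma)$ with $n^{(1-\sigma)^+}$. Roughly, these are the number of girls who run out of boys by time $t$ and the number of boys not yet reached, the latter rounded up to one. In both lemmas $\sigma,\eta>0$ are fixed.

**Lemma 6.2.** *Suppose $\Psi(\sigma)\ge n^{(1-\sigma)^++\eta}$. Then in both markets it is overwhelmingly likely that $T<t$. Consequently, if $d/\Lambda^2\to C$, then $q(d)\le n^{-C/\sigma+o(1)}$.*

*Proof.* Suppose $T\ge t$. At least $n-u-\ell-\rho-d$ early tickets are safe, and they go to distinct girls. So at most $u+\ell+\rho+d$ girls take no safe early ticket.

Consider a girl $h$ counted in Lemma 5.4(c). If she takes no redundant early ticket, then she takes at most $L_h$ early tickets, so none of them is safe. The number of girls counted there is therefore at most $u+\ell+2\rho+d$. By III and (4), this is at most $n^{(1-\sigma)^++o(1)}$, contradicting Lemma 5.4(c) outside an event of probability $n^{-\omega(1)}$.

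The bound on $q(d)$ now follows from (3) and Lemma 5.3. ∎

**Lemma 6.3.** *Suppose $\Psi(\sigma)\le n^{(1-\sigma)^+-\eta}$. Then*
$$q(d)\ge(1-o(1))\exp\Big(-(1+o(1))\frac d{\sigma\Lambda}\Big).$$
*If $\sigma<1$, the same bound holds for $p(d)$. If $\sigma\ge1$, it holds for $p(d)$ with an extra factor $\Omega(n^{1-\sigma})$.*

*Proof.* Consider the event that $\mathcal T$ is typical and $u\ge1$. It has probability $1-o(1)$ in the short market, and also in the full market if $\sigma<1$. In the full market with $\sigma\ge1$, it has probability $\Omega(n^{1-\sigma})$ by the second moment method, since $\mathbb Eu\sim n^{1-\sigma}$ and $\operatorname{Var}u\le\mathbb Eu$. On this event $u\ge\frac12n^{(1-\sigma)^+}$.

Condition on such a $\mathcal T$, and on a list and scores with which $g$ loses. By Lemma 5.3, it suffices to show that $g$ is then single with probability $1-o(1)$. Call the winning tickets of her $d$ listed boys *special*. We claim that each of the following holds with probability $1-o(1)$.

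1. Fewer than $u$ girls are counted in Lemma 5.4(b).
2. Every special ticket is early.
3. No early special ticket is redundant.

The first follows from Markov's inequality. The second fails with probability at most $d\ell/t$.

For the third, fix a listed boy $b$. His winning ticket is redundant only if it goes to a girl who has already taken one of his tickets. By II and Lemma 5.4(a), we may assume that such girls take at most $\Lambda^6$ early tickets in total. Each of these is the winning ticket of $b$ with conditional probability at most $1/\ell$. So the third statement fails with probability at most $d\Lambda^6/\ell+o(1)=o(1)$.

Assume all three statements hold. If $T>t-\ell$, then every boy on the list of $g$ receives a proposal that he prefers to hers, so she is single.

Suppose instead that $T\le t-\ell$. None of the $u$ boys who are absent or without a ticket is on her list, because she loses. So none of them is matched, and at least $u$ girls are single. Every single girl other than $g$ is counted in Lemma 5.4(b). By the first statement, $g$ is single. ∎

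### 6.2 The Equilibrium Cutoff

*Proof of Theorem 5.1(i).* It suffices to show that every subsequence has a further subsequence along which (i) holds. By diagonalization we may assume that
$$\log\Psi(\sigma)/\Lambda\to\psi(\sigma)\in[-\infty,1]$$
for every rational $\sigma>0$. Below, $\sigma$ and $\sigma'$ are rational. The function $\psi$ is nondecreasing. Put
$$\sigma_*=\sup\{\sigma:\psi(\sigma)\le(1-\sigma)^+\}\in[0,\infty],$$
with $\sigma_*=0$ if the set is empty. Lemma 6.2 applies to every $\sigma>\sigma_*$.

A cutoff is *used* if some strategic girl plays it with positive probability. It then minimizes her function $f$. Our lemmas hold for any sequence of choices of $g$, so their estimates are uniform in $g$.

**Step 1: being single is rare, and $\sigma_*>0$.** Choose $C$ with $I(C)>\kappa$. By Lemma 6.1, the cutoff $\lfloor C\Lambda^2\rfloor$ costs at most $n^{o(1)}$. Since $f(d)\ge Kp(d)$, every used cutoff satisfies
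$$p(d)\le n^{-\kappa+o(1)}.\tag{5}$$
A truthful girl is never single, as she would form a blocking pair with a single boy. So the expected number of single girls is at most $n^{1-\kappa+o(1)}$.

Suppose $\sigma_*=0$, and take $\sigma<\min\{\kappa,1\}$. Apply Lemma 6.2 in the full market with $d=1$. With high probability $T<t$, so by III at least $\frac12n^{1-\sigma}-2$ girls other than $g$ are single. Restoring the equilibrium list of $g$ only continues the girl-proposal run, so they stay single. This contradicts the bound just obtained.

**Step 2: the two exponents.** Let $\sigma<\sigma'<\min\{\sigma_*,1\}$. Then $\psi(\sigma)\le1-\sigma'<1-\sigma$, so Lemma 6.3 applies to $\sigma$. With $C_0=\kappa\sigma/2$, it gives $p(\lceil C_0\Lambda^2\rceil)\ge n^{-\kappa/2-o(1)}$. By (5), all cutoffs exceed $C_0\Lambda^2$ for large $n$.

It follows that $\psi(\sigma)\le\psi(\sigma')-C_0(1/\sigma-1/\sigma')$ whenever $\sigma<\sigma'$. So Lemma 6.3 applies to *every* $\sigma<\sigma_*$. Combining it with Lemma 6.2, we find that for $d/\Lambda^2\to C>0$,
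$$q(d)=n^{-C/\sigma_*+o(1)},\qquad p(d)\ge n^{-J(C)-o(1)},\qquad\text{where } J(C)=\inf_{\sigma<\sigma_*}\Big\{(\sigma-1)^++\frac C\sigma\Big\}.\tag{6}$$
If $\sigma_*=\infty$, we read $C/\sigma_*$ as $0$, and the upper bound on $q$ is trivial.

Put $D(C)=J(C)-C/\sigma_*$. There are two cases.

- If $\sigma_*\le1$, then $D$ is identically zero.
- If $\sigma_*>1$, then $J(C)=I(C)$ for $C<\sigma_*^2$, since the minimizer in the definition of $I$ is $\max\{1,\sqrt C\}$. On this range $D$ increases strictly from $0$ to $\sigma_*-1$. For $C\ge\sigma_*^2$ it equals $\sigma_*-1$.

**Step 3: lists are not too short.** Suppose that, along a subsequence, a used cutoff $d$ satisfies $d/\Lambda^2\to C<\infty$. Choose $C'>C$ with $I(C')>J(C)$, and put $d'=\lfloor C'\Lambda^2\rfloor$. Then $p(d')=o(p(d))$ by Lemma 6.1 and (6). By (1) and the optimality of $d$,
$$0\ \ge\ f(d)-f(d')\ \ge\ n^{\kappa-J(C)-o(1)}-n^{-C/\sigma_*+o(1)}.$$
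Hence $D(C)\ge\kappa$.

**Step 4: $\sigma_*>1+\kappa$.** If $\sigma_*\le1$, then Step 3 excludes every finite limit $C$. If $1<\sigma_*\le1+\kappa$, then it forces $C\ge\sigma_*^2>\sigma_*$. In both cases there is $C_1>\sigma_*$ such that all cutoffs are at least $C_1\Lambda^2$ for large $n$. For $\sigma_*<\sigma<C_1$ we get $\psi(\sigma)\le1-C_1/\sigma<0$. This contradicts the definition of $\sigma_*$.

So there is a unique $\widehat C$ with $D(\widehat C)=\kappa$, and $\widehat C<\sigma_*^2$. By Step 3, every used cutoff is at least $(\widehat C-o(1))\Lambda^2$.

**Step 5: lists are not too long.** Take $\widehat C<C<\sigma_*^2$ and $d=\lfloor C\Lambda^2\rfloor$. Then $I(C)-C/\sigma_*>\kappa$. By (2), (6) and Lemma 6.1, uniformly over $d'>d$,
$$f(d)-f(d')\ \le\ n^{\kappa-I(C)+o(1)}-n^{-C/\sigma_*-o(1)}\ <\ 0$$
for large $n$. So no cutoff above $d$ is used.

Thus all used cutoffs are $(\widehat C+o(1))\Lambda^2$, which gives $\psi(\sigma)=\gamma-\widehat C/\sigma$. As $\sigma_*>1$, the definition of $\sigma_*$ now yields $\widehat C/\sigma_*=\gamma$. The equation $D(\widehat C)=\kappa$ becomes $I(\widehat C)=\kappa+\gamma$. Hence $\widehat C=C_*$. ∎

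### 6.3 The Equilibrium Matching

*Proof of Theorem 5.1(ii).* By (i) and Lemma 6.1, the probability that some girl is single is at most $kn^{-I(C_*)+o(1)}=n^{-\kappa+o(1)}$. A matched girl has listed, in the true order, every boy she prefers to her partner. So a perfect output is stable for the true preferences. ∎

For the remaining parts we need to know that few boys go far down their rankings.

**Lemma 6.4.** *Fix $0<\varepsilon<1$. With high probability, at most $n^{1-\varepsilon/5}$ boys make more than $\varepsilon n$ proposals in the equilibrium run.*

*Proof.* By (ii) and (F1), it suffices to bound the number of boys whose partner has rank above $\varepsilon n$ in the true girl-optimal matching.

Use the ticket process in the full market, with $\sigma=\frac12$, $d=1$ and all other girls truthful. Those $n-1$ girls all end up matched, so $T>t$ when $\mathcal T$ is typical. Among boys with $x_b\le\varepsilon/2$, all but $\ell+\rho$ then receive a proposal of score at most $\varepsilon/2$. Restoring the full list of $g$ can only improve the boys' partners.

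The expected number of boys with $x_b>\varepsilon/2$ is $n(1-\varepsilon/(2n))^t=O(n^{1-\varepsilon/4})$. With high probability, no boy gives a score of at most $\varepsilon/2$ to more than $\varepsilon n$ girls. The lemma follows from Markov's inequality and (4). ∎

*Proof of Theorem 5.1(iii).* Generate the boy-proposal run by deferred decisions. A free boy proposes to a uniformly random girl among those he has not tried. The $i$th boy to propose to $g$ has true rank $\pi_g(i)$, where the $\pi_g$ are independent uniform permutations. Let $N_g$ be the number of proposals that $g$ receives. We work on the event that the output is perfect. Then $r_B$ is the average of the $N_g$.

First we show that the $N_g$ are nearly equal. Fix girls $g\ne h$. Whenever a boy makes his first proposal into $\{g,h\}$, each of the two is equally likely to receive it, given the past. So the difference between their numbers of such first proposals is a simple random walk with at most $n$ steps. With high probability it stays within $n^{2/3}$ of zero, for all pairs. Hence $|N_g-N_h|$ is at most $n^{2/3}$ plus the number of boys who propose to both. Averaging over $h$ and using Lemma 6.4 gives, with high probability,
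$$|N_g-r_B|\le n^{2/3}+\varepsilon N_g+n^{1-\varepsilon/5}\qquad\text{for all }g.\tag{7}$$

Next we identify their common value. Let $M_g=\min\{i:\pi_g(i)\le L_g\}$ and $M=\max_gM_g$. The $M_g$ are independent, and equal $1$ for truthful girls. For a strategic girl and $j=o(n)$, part (i) gives
$$\mathbb P(M_g>j)=\mathbb E\prod_{i=0}^{j-1}\Big(1-\frac{L_g}{n-i}\Big)=\exp\Big(-(1+o(1))\frac{jC_*\Lambda^2}n\Big).$$
So if $k\to\infty$, then $MC_*\Lambda^2/n=(1+o(1))\log k$ with high probability. If $k$ is fixed, then $MC_*\Lambda^2/n$ converges in distribution to the maximum of $k$ standard exponentials. In all cases $n/\Lambda^3\le M\le n/\sqrt\Lambda$ with high probability.

Every girl is matched, so $\max_gN_g\ge M$. The last proposal of the run is the first acceptable one that its recipient receives, so $\min_gN_g\le M$. Since $\varepsilon$ in (7) is arbitrary, with high probability
$$r_B=(1+o(1))M\qquad\text{and}\qquad N_g=(1+o(1))M\ \text{ uniformly in }g.\tag{8}$$

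Finally, the partner of $g$ has rank $\min_{i\le N_g}\pi_g(i)$. For a deterministic $j$, the average
$$A_j=\frac1n\sum_g\min_{i\le j}\pi_g(i)$$
has mean $(n+1)/(j+1)$ and variance $O(n/j^2)$. Apply Chebyshev's inequality along a geometric grid of ratio $1+1/\Lambda$, and use that $A_j$ decreases in $j$. With high probability, $A_j=(1+o(1))n/j$ for all $n/(2\Lambda^3)\le j\le n$ simultaneously. By (8), $r_G=(1+o(1))n/M$. ∎

*Proof of Theorem 5.1(iv).* Fix a girl $g$. We first show that $\Lambda|B|/n\to1$ in probability.

Let $v>0$ be fixed, and put $d=\lfloor v\Lambda\rfloor$. Lemma 6.3 applies to every $\sigma<1$, because $\sigma_*>1$. So $\liminf p(d)\ge e^{-v}$. For $\sigma>1$, with high probability every boy appears on one of the first $t$ tickets, and then $g$ can be single only if $T\le t$. So (3) and Lemma 5.3 give $\limsup p(d)\le e^{-v}$.

On the other hand, $B$ is independent of the ranking of $g$. By Lemma 2.1(a),
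$$p(d)=\mathbb E(1-|B|/n)^d+o(1)=\mathbb E\,e^{-v\Lambda|B|/n}+o(1).$$
The claim follows from the continuity theorem for Laplace transforms.

Now continue the equilibrium run, with $g$ rejecting her partner and every later proposer. By (F1), she receives exactly $|B|$ proposals in total. During the continuation only one boy is free at a time. So with a cutoff $j$ smaller than the rank of her equilibrium partner, she would obtain the first later proposer of rank at most $j$.

By Lemma 2.1(b), her stable partners under the submitted lists are therefore her equilibrium partner and the record minima of $\pi_g$ in positions $N_g<i\le|B|$. Position $i$ is a record with probability $1/i$, independently for different $i$. Moreover $\Lambda N_g/n\to\gamma/C_*$ and $\Lambda|B|/n\to1$ in probability. Sandwiching between deterministic intervals shows that the number of these records tends to $\mathrm{Poisson}(\log(C_*/\gamma))$ if $\gamma>0$, and to infinity if $\gamma=0$.

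It remains to compare with the true preferences. When the output is perfect, every stable matching of the submitted lists is perfect by (F2), and hence truly stable. The true girl-optimal matching is at least as good for each girl as the output, so it is one of them. Thus $g$ has the same best stable partner under the submitted and the true preferences. She obtains him exactly when there is no such record, which has probability $\gamma/C_*+o(1)$. ∎

## 7 Markets with Extra Girls

We now have $n$ boys, $n+\Delta$ girls and the rank cost. Fix an equilibrium. Let $d$ be the smallest cutoff that any girl uses with positive probability, and let $g$ be a girl who uses it. Suppose $d<n$. Leaving out $m_{d+1}$ helps or hurts her with the respective probabilities
$$P_{\rm gain}=\mathbb P(R_{d+1}=d+1,\ R_d<\infty),\qquad P_{\rm loss}=\mathbb P(R_{d+1}=d+1,\ R_d=\infty).$$

### 7.1 An Exchange Argument

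When $g$ rejects a boy, she competes with the other single girls for the end of the resulting chain of proposals. As her list is the shortest, she is the least likely to win.

**Lemma 7.1.** $\Delta(1-d/n)P_{\rm gain}\le P_{\rm loss}$.

*Proof.* Represent the boys' rankings by scores, and let $g$ use the cutoff $d$. Choose a boy $m$ uniformly and independently, and run the boy-proposal algorithm with $m$ entering last. Let $S$ be the set of girls who are single just before he enters. Then $|S|\ge\Delta+1$. Afterwards one boy is free at a time, and the run stops when a girl in $S$ accepts or a boy is rejected by everyone.

If $g\notin S$, put $Y=0$. Otherwise let $Y$ be the score that $m$ gives his final partner, or $1$ if he is single. We prove that
$$\Delta(1-d/n)P_{\rm gain}\ \le\ \Delta\,\mathbb E[Y;R_d<\infty]\ \le\ \mathbb E[Y;R_d=\infty]\ \le\ P_{\rm loss}.$$

*The first inequality.* With probability $1-d/n$, the boy $m$ is not on the list of $g$, and we may then identify him with $m_{d+1}$. His score for $g$ affects neither $Y$ nor the output. Given everything else, $Y$ is therefore the probability that $g\in S$ and $m$ proposes to $g$. This event is exactly $\{R_{d+1}=d+1\}$, because the runs with cutoffs $d$ and $d+1$ agree until $m$ proposes to $g$.

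*The second inequality.* Fix a set $S_0\ni g$ and a girl $h\in S_0\setminus\{g\}$. An *entry* of a girl is a boy on her list together with his score for her. Condition on the following:

- the boy $m$ and all cutoffs;
- the lists and scores of the girls other than $g$ and $h$;
- the pooled set of entries of $g$ and $h$, without their owners.

Both girls reject everyone until one of the pooled entries is reached. So this information determines whether $S=S_0$. If $S=S_0$, it also determines $Y$ and the pooled entry, if any, at which the run stops.

Suppose $j$ boys are on both lists. An entry of such a boy belongs to $g$ with probability $\frac12$. Any other entry belongs to her with probability $(d-j)/(d+L_h-2j)$, which is at most $\frac12$ as $L_h\ge d$. Hence
$$\mathbb E[Y;\,S=S_0,\text{ the run stops at }g]\le\mathbb E[Y;\,S=S_0,\text{ the run stops at }h].$$
Sum over the at least $\Delta$ choices of $h$, and then over $S_0$.

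*The third inequality.* Let $y_b$ be the score that $b$ gives his partner when $g$ lists nobody, with $y_b=1$ if he is single. Given $y$, the boys belong to $B$ independently, with probabilities $y_b$. If $R_d=\infty$, then $Y=y_m$. So by Lemma 2.1,
$$\mathbb E[Y;R_d=\infty]=\mathbb E[y_m;R_d=\infty],\qquad P_{\rm loss}=\mathbb E[y_{m_{d+1}};R_d=\infty].$$

Given $y$ and $R_d=\infty$, the set of listed boys equals a given $d$-set $A$ with probability proportional to $\prod_{b\in A}(1-y_b)$. Exchanging two boys shows that a boy with larger $y_b$ is at least as likely to be unlisted, and hence to be $m_{d+1}$. The boy $m$ is uniform. By Chebyshev's sum inequality, the conditional mean of $y_{m_{d+1}}$ is at least that of $y_m$. ∎

### 7.2 Long Lists and Poor Ranks

*Proof of Theorem 5.2.* The proof of Lemma 3.1 shows that $P_{\rm gain}+P_{\rm loss}>0$. So $P_{\rm loss}>0$ by Lemma 7.1. Compared with the cutoff $d+1$, a gain is worth at most $d$ and a loss costs $n-d$. Since $d$ is optimal, $(n-d)P_{\rm loss}\le dP_{\rm gain}$. Lemma 7.1 now gives
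$$\Delta(n-d)^2\le dn .$$
Hence $d\ge n/3$ and $n-d\le n/\sqrt\Delta$. These bounds are trivial if $d=n$.

For the ranks, put $N=n+\Delta$, and generate the run with the permutations $\pi_h$ of Section 6.3. Suppose it lasts for $50N\Lambda$ proposals, and that some girl $h$ receives fewer than $10\Lambda$ of them. The boys who have proposed to her account for at most $10N\Lambda$ proposals. So at least $40N\Lambda$ proposals were made by boys who had not yet tried $h$, and each such proposal goes to $h$ with conditional probability at least $1/N$. By Chernoff and union bounds, this situation has probability $o(1)$.

Also, with high probability, the first $\lceil10\Lambda\rceil$ values of every $\pi_h$ include one that is at most $L_h$, since $N(2/3)^{10\Lambda}=o(1)$. So, apart from an event of probability $o(1)$, a run of $50N\Lambda$ proposals would match every girl. That is impossible. Thus with high probability there are at most $100n\Lambda$ proposals.

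It follows that at most $n/20$ girls receive more than $2000\Lambda$ proposals. Each $\pi_h$ independently has a value at most $n/(10^5\Lambda)$ among its first $2000\Lambda$ values with probability at most $1/50$. With high probability this happens for at most $n/20$ girls.

Finally, at least $n/3$ girls are matched, because some girl is single and every boy on her list is matched. So at least $n/3-n/10$ of the at most $n$ matched girls have a partner of rank above $n/(10^5\Lambda)$. ∎

## 8 Conclusion

In a balanced random market, equilibrium play favours the side that receives proposals, even when each agent knows only her own preferences. The outcome remains stable with high probability. How close it comes to the girl-optimal matching depends on how much the girls fear being single. When all are strategic, their average rank exceeds the optimum by the factor $(1+\kappa/2)^2$.

Three assumptions deserve comment. First, the constants rely on exact best responses, and the payoff differences that determine them are small. A girl's guarantee is more robust. By Lemma 6.1, the cutoff $(1+\varepsilon)\log^2n$ has expected rank cost at most $(1+\varepsilon)\log^2n+o(1)$, whatever cutoffs the others use. Second, the reversal needs a balanced market, as Theorem 5.2 shows. Third, we have assumed that preferences are uniform and that strategies ignore the boys' names. We do not know whether coordinating on names can sustain substantially different equilibria.
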